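\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\NE}{\operatorname{NE}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short convergence proof for reinforcement learning\\ with restrictions on the action set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bravo and Faure introduced a learning procedure for 2-player games in which each player sees only her own payoffs and can move only between neighboring actions. We give a short, self-contained proof of their convergence theorem for zero-sum, potential and $2\times N$ games. The only probabilistic step is the strong law for one martingale with bounded increments. The original statement omits three hypotheses on which its proof relies. We make them explicit, and show that the statement is false if any one of them is removed.
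\end{abstract}

\section{Introduction}

In \emph{fictitious play} \cite{brown}, each player responds optimally to the past frequencies of her opponent's actions. These frequencies approach the set of Nash equilibria in zero-sum games (Robinson \cite{robinson}), in potential games (Monderer and Shapley \cite{ms}) and in nondegenerate $2\times N$ games (Berger \cite{berger}). Bena\"im, Hofbauer and Sorin \cite{bhs} developed a general method for such results, based on the Best-Response dynamics.

To follow this rule, a player has to know her payoff function, see her opponent's moves, and have all her actions available at every stage. Reinforcement learning procedures, such as that of Leslie and Collins \cite{lc}, do without the first two requirements. The Markovian fictitious play of Bena\"im and Raimond \cite{br} does without the third. Bravo and Faure \cite{bf} remove all three, and obtain convergence in the same classes of games.

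Their proof controls five noise sequences by means of a four-term decomposition, an exponential martingale inequality, and spectral gap estimates from simulated annealing \cite{holley}. It then applies stochastic approximation theory to the payoff estimates, to the empirical frequencies and to the average payoffs. Finally it quotes convergence theorems for the Best-Response dynamics \cite{hs,bhs,berger}.

The proof given here uses none of these results. It rests on three observations.
\begin{enumerate}
\item A sequence whose partial sums are at most $n^{1/2+o(1)}$ keeps this property when it is multiplied by a sequence of total variation $n^{o(1)}$. All the coefficients in the problem have such variation. So the strong law is needed only once, for a martingale with bounded increments, and the rest of the argument is deterministic.
\item The error in the payoff estimate, multiplied by $n$, has increments which factor exactly, with one factor for each player; see \eqref{key}. No differential equation is needed to see that this error vanishes.
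\item Both players have asymptotically zero regret. This settles zero-sum games and every claim about average payoffs. The other two classes follow from one short lemma on Lyapunov functions.
\end{enumerate}

Section~\ref{sec:model} recalls the procedure and states the theorem. Section~\ref{sec:prelim} contains the tools and describes their origins, and Section~\ref{sec:proof} proves the theorem. The Appendix checks two counterexamples and plays no part in the proof. Statements from \cite{bf} are cited as they appear in the arXiv version of June 2013.

\section{The Model}\label{sec:model}

\subsection{Setting}

Player $i\in\{1,2\}$ has a finite action set $S^i$ and a payoff function $G^i$ on $S=S^1\times S^2$, extended bilinearly to the set $\Delta=\Delta(S^1)\times\Delta(S^2)$ of mixed profiles. Her opponent is $-i$. We write $\BR$ for the Best-Response correspondence and $\NE$ for the set of Nash equilibria. Put
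\[
\rho^i(v)=\max_{a\in S^i}G^i(a,v^{-i})-G^i(v)\geq 0,
\]
so that $\NE=\{\rho^1+\rho^2=0\}$. Measures are row vectors, $\delta_s$ is the point mass at $s$, and $|\cdot|$ is the $\ell^1$ norm or the associated operator norm. The notation $x_n\le n^{c+o(1)}$ means that $x_n=O(n^{c+\varepsilon})$ for every $\varepsilon>0$. Implied constants may depend on the sample path.

\subsection{Payoff-based Markovian procedure}

The moves open to player $i$ are described by an irreducible stochastic matrix $M_0^i$ on $S^i$, reversible with respect to a probability $\pi_0^i$. For $u\in\RR^{S^i}$, define a stochastic matrix $M^i[u]$ and a probability $\pi^i[u]$ by
\[
M^i[u](a,b)=M_0^i(a,b)\,e^{-(u(a)-u(b))_+}\quad(a\neq b),
\qquad
\pi^i[u](a)=\frac{\pi_0^i(a)e^{u(a)}}{\sum_b\pi_0^i(b)e^{u(b)}}.
\]
Both are Lipschitz functions of $u$, and $\pi^i[u]$ is invariant for $M^i[u]$ by detailed balance.

Fix positive deterministic sequences $(\beta_n^i)_n$. After stage $n\ge1$, player $i$ holds her last action $s_n^i$ and a vector $R_n^i\in\RR^{S^i}$; the values at $n=1$ are arbitrary. Let $M_n^i=M^i[\beta_n^iR_n^i]$ and $\pi_n^i=\pi^i[\beta_n^iR_n^i]$. Given the history $\FF_n$, the players draw their next actions independently, with
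\begin{equation}\tag{CR}
\mathbb P(s_{n+1}^i=a\mid\FF_n)=M_n^i(s_n^i,a).
\end{equation}
Write $s_n=(s_n^1,s_n^2)$. Player $i$ observes $G^i(s_{n+1})$ and sets
\begin{equation}\label{UR}\tag{UR}
R_{n+1}^i(a)=R_n^i(a)+\min\Big\{1,\frac1{(n+1)\pi_n^i(a)}\Big\}\big(G^i(s_{n+1})-R_n^i(a)\big)\ind_{\{s_{n+1}^i=a\}}.
\end{equation}
The empirical frequencies and average payoffs are
\[
v_n^i=\frac1n\sum_{m=1}^n\delta_{s_m^i},\qquad \overline g_n^i=\frac1n\sum_{m=1}^nG^i(s_m).
\]
We denote by $\LL$ the set of limit points of $v_n=(v_n^1,v_n^2)$.

\subsection{Main result}

The hypothesis displayed in \cite{bf} is that, for $i=1,2$,
\begin{equation}\label{H}\tag{$H$}
\beta_n^i\to\infty\qquad\text{and}\qquad\beta_n^i=o(\ln n).
\end{equation}
The proof in \cite{bf} also relies on aperiodicity and on some regularity of $(\beta_n^i)_n$. We assume them in the following weak forms:
\begin{gather}
\text{at least one of $M_0^1$, $M_0^2$ is aperiodic;}\label{A}\tag{$A$}\\
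\sum_{m=n}^{2n}\Big|\frac1{\beta_{m+1}^i}-\frac1{\beta_m^i}\Big|\longrightarrow0\qquad(i=1,2).\label{R}\tag{$R$}
\end{gather}
A game in which player $i$ has two actions is called \emph{nondegenerate} if all but finitely many of her mixed actions have a unique best response, against which she is not indifferent.

\begin{theorem}[{cf.\ \cite[Theorem 2.5]{bf}}]\label{main}
Under \eqref{H}, \eqref{A} and \eqref{R}, the following hold almost surely.
\begin{enumerate}
\item[\textup{(a)}] In a zero-sum game, $\LL\subseteq\NE$ and $\overline g_n^1$ tends to the value.
\item[\textup{(b)}] Suppose that the game has a potential $\Phi$, that is, each $G^i-\Phi$ depends only on $s^{-i}$. Then $\LL$ is a connected subset of $\NE$, $\Phi$ is constant on $\LL$, and $\frac1n\sum_{m\le n}\Phi(s_m)$ tends to that constant. If $G^1=G^2$, this applies with $\Phi=G^1$.
\item[\textup{(c)}] If one player has two actions and the game is nondegenerate, then $\LL\subseteq\NE$.
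\end{enumerate}
\end{theorem}

We also recover \cite[Theorem 4.1]{bf}: in every game, $\LL$ is internally chain transitive for the Best-Response dynamics
\begin{equation}\label{BRD}\tag{BRD}
\dot w\in-w+\BR(w).
\end{equation}

\paragraph{Comments on the assumptions.}
The conclusions of Theorem~\ref{main} are those of \cite{bf}, but the statement there lists only \eqref{H}. In that form it is false, as the examples below show. Each of the other three conditions is already needed in the original argument.

Condition \eqref{A} says that $M_0^1\otimes M_0^2$ is irreducible. It is used in \cite[Proposition A.7]{bf}, where the product chain is given a positive spectral gap. One positive diagonal entry in either matrix suffices.

The sequence $\beta_n^i$ is described in \cite{bf} as increasing, and the proof of \cite[Lemma A.5(ii)]{bf} treats its increments as $O(1/n)$. Given \eqref{H}, either property alone implies \eqref{R}. So does the property that $\beta_n^i/\ln n$ is nonincreasing, because each downward step of $1/\beta_n^i$ is then $o(1/n)$, and $1/\beta_n^i\to0$.

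Finally, (c) is deduced in \cite{bf} from Berger's theorem, which concerns nondegenerate games. Our condition is generic. It holds, for instance, if no player is indifferent between two actions against a pure action of her opponent.

\subsection{Examples}

In each of these examples \eqref{H} holds and, almost surely, $\LL\not\subseteq\NE$.

\paragraph{Periodic exploration.}
Let $S^i=\{0,1\}$ and $G^1(s)=s^1-s^2=-G^2(s)$. This game is zero-sum, has potential $s^1+s^2$, and is nondegenerate. Its only equilibrium is $(1,1)$. Take $M_0^i(0,1)=M_0^i(1,0)=1$, $R_1^i=0$ and $s_1=(0,0)$. Whatever the sequences $\beta_n^i$, play alternates between $(0,0)$ and $(1,1)$, since all payoffs are zero and $R_n^i$ never changes. Hence $v_n^i\to(\frac12,\frac12)$, and \eqref{A} cannot be removed.

\paragraph{An oscillating schedule.}
Let player 1 move on a path of four actions with payoffs $3,0,1,2$, regardless of what player 2 does. If $\beta_n^1$ oscillates suitably, the frequency of her dominant action tends to zero in probability (Appendix~\ref{app:osc}). Hence \eqref{R} cannot be removed.

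\paragraph{A degenerate $2\times3$ game.}
In the game
\begin{equation}\label{deg}
\begin{array}{c|ccc}
 &1&2&3\\\hline
T&0,\,1&0,\,3/4&1,\,0\\
B&0,\,0&0,\,3/4&0,\,-2
\end{array}
\end{equation}
convergence can fail even with unrestricted moves and nondecreasing sequences $\beta_n^i$ whose increments are $o(1/n)$ (Appendix~\ref{app:deg}). Hence (c) does not extend to all $2\times N$ games.

\section{Preliminaries to the proof, related work}\label{sec:prelim}

\subsection{A general framework}

\begin{definition}
A sequence $(u_n)$ of numbers, vectors or matrices is \emph{slow} if
$\sum_{m<n}|u_{m+1}-u_m|\le n^{o(1)}$.
A sequence $(x_n)$ is \emph{negligible} if $\big|\sum_{m\le n}x_m\big|\le n^{1/2+o(1)}$.
\end{definition}

Both classes are vector spaces, and a slow sequence satisfies $|u_n|\le n^{o(1)}$.

\begin{lemma}\label{calc}
\textup{(i)} Products and Lipschitz functions of slow sequences are slow. If $(u_n)$ is slow and $|u_n^{-1}|\le n^{o(1)}$, then $(u_n^{-1})$ is slow.

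\textup{(ii)} The product of a negligible sequence and a slow sequence is negligible.

\textup{(iii)} A bounded martingale difference sequence is almost surely negligible.
\end{lemma}

\begin{proof}
For (i), use $u'z'-uz=(u'-u)z'+u(z'-z)$ and $z^{-1}-u^{-1}=u^{-1}(u-z)z^{-1}$. For (ii), let $X_n=\sum_{m\le n}x_m$ and sum by parts:
\[
\sum_{m\le n}x_mu_m=X_nu_n-\sum_{m<n}X_m(u_{m+1}-u_m).
\]
For (iii), the martingale $\sum_{m\le n}x_m/m^{1/2+\varepsilon}$ is bounded in $L^2$ for each rational $\varepsilon>0$. It therefore converges almost surely, and Kronecker's lemma gives $X_n=o(n^{1/2+\varepsilon})$.
\end{proof}

\begin{proposition}\label{avg}
Let $P$ be an irreducible stochastic matrix on a finite set $S$. Let $(s_n,M_n)$ be an adapted sequence of states and stochastic matrices with $\mathbb P(s_{n+1}=s\mid\FF_n)=M_n(s_n,s)$. Suppose that, almost surely, $(M_n)$ is slow and $M_n\ge\kappa_nP$ entrywise, where $1\le1/\kappa_n\le n^{o(1)}$. Let $\pi_n$ be the invariant probability of $M_n$. Then $(\delta_{s_{n+1}}-\pi_n)$ is almost surely negligible.
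\end{proposition}

\begin{proof}
We have
\begin{equation}\label{mart}
(\delta_{s_n}-\pi_n)(I-M_n)=(\delta_{s_{n+1}}-\delta_{s_n}M_n)-(\delta_{s_{n+1}}-\delta_{s_n}).
\end{equation}
The first term on the right is a bounded martingale difference and the second telescopes, so both are negligible. It remains to divide by $I-M_n$.

This matrix preserves the space $E$ of row vectors with sum zero. Let $d=|S|$ and $\overline M_n=\frac1d\sum_{k=0}^{d-1}M_n^k$. Since $P$ is irreducible, every entry of $\overline M_n$ is at least $c\kappa_n^d$, where $c>0$ depends only on $P$. For $x\in E$, subtracting $c\kappa_n^d$ from every entry leaves $x\overline M_n$ unchanged, so $|x\overline M_n|\le(1-dc\kappa_n^d)|x|$. Also $|x-xM_n^k|\le k|x-xM_n|$. Hence
\[
dc\kappa_n^d\,|x|\le|x-x\overline M_n|\le d\,|x(I-M_n)|.
\]
Thus $I-M_n$ has an inverse on $E$ of norm at most $n^{o(1)}$, and these inverses are slow by Lemma~\ref{calc}(i). Multiplying \eqref{mart} by them shows that $(\delta_{s_n}-\pi_n)$ is negligible. Now add the telescoping sequence $(\delta_{s_{n+1}}-\delta_{s_n})$.
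\end{proof}

\subsection{Limit paths}

Let $\mathbf v:\RR\to\Delta$ be the piecewise affine path with $\mathbf v(\ln n)=v_n$, taken constant for $t\le0$. It is Lipschitz, because $|v_{n+1}-v_n|=O(1/n)$. Its limit set is $\LL$, which is therefore compact and connected.

A \emph{limit path} is a locally uniform limit $w:\RR\to\LL$ of translates $\mathbf v(t_k+\cdot)$ with $t_k\to\infty$. By the Arzel\`a--Ascoli theorem, every sequence $t_k\to\infty$ has a subsequence which defines a limit path. In particular every point of $\LL$ lies on one. Limit paths are Lipschitz.

\begin{lemma}\label{lyap}
Let $V:\Delta\to\RR$ be continuous and nonincreasing along limit paths. Suppose that there is a finite set $C$ such that, whenever $V$ is constant along a limit path on an open interval, its value there belongs to $C$. Then $V$ is constant on $\LL$.
\end{lemma}

\begin{proof}
Otherwise choose $c\notin C$ and $c'$ with $\liminf V(v_n)<c<c'<\limsup V(v_n)$. There are intervals $[t_k,t_k']$, with $t_k\to\infty$, on which $V\circ\mathbf v$ goes from $c$ to $c'$ without falling below $c$. By uniform continuity, their lengths exceed some $\eta>0$. A limit path $w$ obtained from $(t_k)$ satisfies $V(w(0))=c$ and $V\circ w\ge c$ on $[0,\eta]$. By monotonicity $V\circ w=c$ on $[0,\eta]$, a contradiction.
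\end{proof}

\subsection{Related work}

Inverting $I-M_n$ is the Poisson equation method \cite{bmp}, used in \cite{br,bf}. Proposition~\ref{avg} differs in the order of the steps: the strong law is applied before any unbounded weight is introduced. The bound on the inverse is Doeblin's classical contraction argument. Conditions on the accumulated variation of the kernels appear, for uniformly ergodic chains, in Laitinen and Vihola \cite{lv}. Limit paths and Lemma~\ref{lyap} are elementary forms of the asymptotic pseudotrajectories and of Proposition~3.27 in \cite{bhs}.

The regret computation below is the usual one for exponential weights \cite{cbl}. For smooth fictitious play see \cite{fl,bef}, and for the link between realized and best-response payoffs see \cite{mss}. The reduction of $2\times N$ games to the plane is due to Berger \cite{berger}. He, and more recently Liang, Mohammadi and Zhang \cite{lmz}, study the planar motion geometrically. We use an explicit Lyapunov function instead.

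\section{Proof of the main result}\label{sec:proof}

Theorem~\ref{main} will follow from a statement about arbitrary 2-player games. Let $U_n^i=G^i(\cdot,v_n^{-i})$, and let $\ell_n^i=\pi^i[\beta_n^iU_n^i]$ be the logit response to the opponent's true frequencies.

As in \cite{bhs}, a compact set $K$ is \emph{internally chain transitive} if, for all $x,y\in K$ and $\varepsilon,T>0$, one can travel from $x$ to $y$ along one or more pieces of solutions of \eqref{BRD}, each lying in $K$ and lasting at least $T$, with jumps of size at most $\varepsilon$ before, between and after the pieces.

\begin{theorem}\label{general}
Under \eqref{H}, \eqref{A} and \eqref{R}, almost surely, for $i=1,2$:
\begin{enumerate}
\item[\textup{(i)}] $|R_n^i-U_n^i|\le n^{-1/2+o(1)}$, and $(\delta_{s_{n+1}^i}-\ell_n^i)$ is negligible;
\item[\textup{(ii)}] $\overline g_n^i=G^i(v_n)+\rho^i(v_n)+o(1)$;
\item[\textup{(iii)}] every limit path satisfies \eqref{BRD} almost everywhere, and $\LL$ is internally chain transitive.
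\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{general}}

\paragraph{The coefficients are slow.}
Rule \eqref{UR} takes convex combinations with payoffs, so $(R_n^i)$ is bounded. Hence, for some constant $c$,
\[
\pi_n^i\ge e^{-c\beta_n^i}\pi_0^i,\qquad M_n^i\ge e^{-c\beta_n^i}M_0^i
\]
entrywise (on the diagonal, $M_n^i\ge M_0^i$). By \eqref{H}, $e^{c\beta_n^i}\le n^{o(1)}$. It follows that the minimum in \eqref{UR} equals its second argument for large $n$, and that $|R_{n+1}^i-R_n^i|\le n^{-1+o(1)}$. So $(R_n^i)$ is slow.

Summing \eqref{R} over dyadic intervals gives
\begin{equation}\label{dyadic}
\sum_{m<n}\Big|\frac1{\beta_{m+1}^i}-\frac1{\beta_m^i}\Big|=O(\ln n),
\qquad
\sum_{m<n}m\,\Big|\frac1{\beta_{m+1}^i}-\frac1{\beta_m^i}\Big|=o(n).
\end{equation}
So $(1/\beta_n^i)$ is slow. By Lemma~\ref{calc}(i), the same is true in turn of $\beta_n^i$, $\beta_n^iR_n^i$, $M_n^i$, $\pi_n^i$ and $1/\pi_n^i(a)$.

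The matrix $P=M_0^1\otimes M_0^2$ is irreducible, since by \eqref{A} all large powers of one factor are positive. Apply Proposition~\ref{avg} to $M_n=M_n^1\otimes M_n^2$ and $\pi_n=\pi_n^1\otimes\pi_n^2$, and fix from now on a sample path on which its conclusion holds. By Lemma~\ref{calc}(ii),
\begin{equation}\label{star}
\text{if $f_n\in\RR^S$ is slow and has mean zero under $\pi_n$, then $(f_n(s_{n+1}))$ is negligible.}
\end{equation}

\paragraph{Proof of (i).}
Fix $a\in S^i$. From \eqref{UR} and $(n+1)U_{n+1}^i=nU_n^i+G^i(\cdot,s_{n+1}^{-i})$ we get, for large $n$,
\begin{equation}\label{key}
(n+1)(R_{n+1}^i-U_{n+1}^i)(a)-n(R_n^i-U_n^i)(a)
=\Big(\frac{\ind_{\{s_{n+1}^i=a\}}}{\pi_n^i(a)}-1\Big)\big(G^i(a,s_{n+1}^{-i})-R_n^i(a)\big).
\end{equation}
The right side is $f_n(s_{n+1})$ with $(f_n)$ slow. Its first factor depends only on the action of player $i$ and has mean zero under $\pi_n^i$. Its second factor depends only on the action of player $-i$. So $f_n$ has mean zero under the product measure $\pi_n$, and \eqref{star} gives $n|R_n^i-U_n^i|\le n^{1/2+o(1)}$.

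Consequently $|\pi_n^i-\ell_n^i|\le n^{-1/2+o(1)}$. Since $(\delta_{s_{n+1}^i}-\pi_n^i)$ is negligible, so is $(\delta_{s_{n+1}^i}-\ell_n^i)$.

\paragraph{Proof of (ii).}
For $\tau>0$ and $Y\in\RR^{S^i}$, let
\[
\Psi(\tau,Y)=\tau\ln\sum_a\pi_0^i(a)e^{Y(a)/\tau}
=\max_{p\in\Delta(S^i)}\Big\{\langle p,Y\rangle-\tau\sum_ap(a)\ln\frac{p(a)}{\pi_0^i(a)}\Big\}.
\]
The last sum is bounded on $\Delta(S^i)$. So $\Psi$ is Lipschitz in $\tau$, uniformly in $Y$, and $\Psi(\tau,Y)=\max_aY(a)+O(\tau)$. The gradient of $\Psi$ in $Y$ is $\pi^i[Y/\tau]$, which has Lipschitz constant $O(1/\tau)$. With $\tau_n=n/\beta_n^i$, the gradient at $(\tau_n,nU_n^i)$ is $\ell_n^i$. Therefore
\[
\Psi\big(\tau_{n+1},(n+1)U_{n+1}^i\big)-\Psi\big(\tau_n,nU_n^i\big)
=G^i(\ell_n^i,s_{n+1}^{-i})+O\big(1/\tau_n+|\tau_{n+1}-\tau_n|\big).
\]
By \eqref{H} and \eqref{dyadic}, the first $n$ error terms add up to $o(n)$, and $\tau_n=o(n)$. Summing, and using $\ell_m^i-\pi_m^i\to0$, we obtain
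\[
n\max_aU_n^i(a)=\sum_{m<n}G^i(\pi_m^i,s_{m+1}^{-i})+o(n)=n\,\overline g_n^i+o(n).
\]
The last equality is \eqref{star} for $f_n(s)=G^i(s)-G^i(\pi_n^i,s^{-i})$. This proves (ii).

\paragraph{Proof of (iii).}
Let $w=\lim_k\mathbf v(t_k+\cdot)$ and $a\in S^i$. The function
\begin{equation}\label{count}
t\longmapsto e^tw^i(t)(a)=\lim_ke^{-t_k}\,\#\{m\le e^{t_k+t}:s_m^i=a\}
\end{equation}
is nondecreasing. Suppose that $a$ is not a best response to $w^{-i}(t)$. Then there is $\eta>0$ such that $U_m^i(a)\le\max_bU_m^i(b)-\eta$ whenever $k$ is large and $|\ln m-t_k-t|\le\eta$. For these $m$ we have $\ell_m^i(a)=O(e^{-\eta\beta_m^i})=o(1)$, so by (i) the action $a$ is played at only $o(e^{t_k})$ of these stages. Thus \eqref{count} is constant near $t$.

Differentiating \eqref{count}, we see that almost everywhere $\dot w^i+w^i$ is nonnegative and is supported on best responses to $w^{-i}$. Its coordinates add up to one, so \eqref{BRD} holds.

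Chain transitivity, which is not used below, follows directly. By compactness, for all large $t$ the path $\mathbf v(t+\cdot)$ is within $\varepsilon/2$ of some limit path on $[0,2T]$. Choose a large $t$ and $t'\ge t+T$ such that $\mathbf v(t)$ and $\mathbf v(t')$ are within $\varepsilon/2$ of $x$ and $y$. Cut $[t,t']$ into intervals with lengths in $[T,2T]$, and replace $\mathbf v$ on each by a nearby limit path.\qed

\subsection{Proof of Theorem~\ref{main}}

\paragraph{Zero-sum games.}
Adding the identities of Theorem~\ref{general}(ii) for the two players gives $\rho^1(v_n)+\rho^2(v_n)\to0$. Hence $\LL\subseteq\NE$, and $\overline g_n^1=G^1(v_n)+o(1)$ tends to the value.

\paragraph{Potential games.}
Along a limit path, \eqref{BRD} gives, almost everywhere,
\[
\frac d{dt}\Phi(w)=\sum_i\big(G^i(\dot w^i+w^i,w^{-i})-G^i(w)\big)=\rho^1(w)+\rho^2(w).
\]
So $\Phi\circ w$ is nondecreasing, and it is constant on an open interval only if $w$ lies in $\NE$ there. The set $\Phi(\NE)$ is finite: if two equilibria $u,v$ have the same supports, indifference on the supports gives $\Phi(u^1,u^2)=\Phi(v^1,u^2)=\Phi(v^1,v^2)$.

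By Lemma~\ref{lyap} with $V=-\Phi$, the potential is constant on the connected set $\LL$. It is then constant along every limit path, so $\LL\subseteq\NE$. Finally, $G^1-\Phi$ depends only on $s^2$, so by Theorem~\ref{general}(ii)
\[
\frac1n\sum_{m\le n}\Phi(s_m)-\Phi(v_n)=\overline g_n^1-G^1(v_n)\longrightarrow0.
\]

\paragraph{$2\times N$ games.}
Say $S^1=\{T,B\}$. For $w\in\Delta$, put $x=w^1(T)$ and $y=G^1(T,w^2)-G^1(B,w^2)$, so that $\rho^1=y_+-xy$. By nondegeneracy there is a finite set $F\supseteq\{0,1\}$ such that every $x\in[0,1]\setminus F$ has a unique best response $j(x)$, and
\[
h(x):=G^1(T,j(x))-G^1(B,j(x))\ne0.
\]
The function $h$ is locally constant off $F$. Define
\[
V=y_+-xy-\int_0^xh(\xi)\,d\xi .
\]

Along a limit path, \eqref{BRD} gives $\dot x=p-x$ and $\dot y=q-y$, where $p=\ind_{\{y>0\}}$ if $y\ne0$, and $q=h(x)$ if $x\notin F$. A Lipschitz function has derivative zero almost everywhere on each of its level sets. So the identities $\frac d{dt}y_+=p\dot y$ and $\frac d{dt}\int_0^xh=q\dot x$ hold almost everywhere, including on $\{y=0\}$ and $\{x\in F\}$. Hence, almost everywhere,
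\[
\dot V=(p-x)\dot y-(y+q)\dot x=-2y\dot x=-2\rho^1\le0.
\]

Suppose that $V$ is constant along the path on an open interval $J$. Then $\rho^1=0$ on $J$. On the open set $\{t\in J:x(t)\notin F\}$ we have $0<x<1$, hence $y=0$, hence $0=\dot y=h(x)$ almost everywhere. This set is therefore empty. So $x$ is constant on $J$ with a value in $F$, and $V=-\int_0^xh$ takes one of finitely many values.

By Lemma~\ref{lyap}, $V$ is constant along every limit path $w$, and the last paragraph applies with $J=\RR$. Thus $\rho^1(w)=0$ and $w^1$ is constant. If $a\in S^2$ is not a best response to $w^1$, then $e^tw^2(t)(a)$ is constant on $\RR$ by \eqref{BRD}. Letting $t\to-\infty$ shows that it is zero. So $\rho^2(w)=0$ as well, and $\LL\subseteq\NE$.\qed

\appendix
\section{Appendix}

\subsection{An oscillating schedule}\label{app:osc}

Let $S^1=\{1,2,3,4\}$, $u=(3,0,1,2)$ and $G^1(s)=u(s^1)$. Under $M_0^1$, player 1 steps left or right with probability $\frac12$ each, staying put if the step would leave $S^1$. So \eqref{A} holds. Take $R_1^1=u$. Then $R_n^1=u$ for all $n$, and player 2 has no influence on player 1. We may therefore choose $S^2$ and $G^2$ to place the game in any of the three classes of Theorem~\ref{main}.

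Cut time into consecutive cycles, the $k$th of length $L_k=2+\lfloor\sqrt{\ln k}\rfloor$. Let $\beta_n^1=\ln L_k$ at the first stage of cycle $k$, and $\beta_n^1=L_k$ at its other stages. This satisfies \eqref{H}.

The probability $q_n=\mathbb P(s_n^1\in\{2,3\})$ obeys $q_{n+1}\le\frac12(q_n+e^{-\beta_n^1})$, so it is $O(2^{-L_k})$ at the start of cycle $k$. The expected number of moves $3\to2$ in that cycle is then at most $O(2^{-L_k})+L_ke^{-L_k}=O(2^{-L_k})$. On the other hand, if the cycle starts in $\{1,2\}$, a move $2\to3$ occurs in its first two steps with probability at least $L_k^{-3}/4$. So the probability $r_k$ that cycle $k$ starts in $\{1,2\}$ satisfies
\[
r_{k+1}\le\big(1-L_k^{-3}/4\big)r_k+O(2^{-L_k}).
\]
Since $\sum_kL_k^{-3}=\infty$ and $L_k^32^{-L_k}\to0$, we get $r_k\to0$. Throughout cycle $k$ we have $\mathbb P(s_n^1=1)\le r_k+O(2^{-L_k})$. Hence $\mathbb E\,v_n^1(1)\to0$, and $\liminf v_n^1(1)=0$ almost surely. But action 1 is strictly dominant.

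\subsection{A degenerate game}\label{app:deg}

Consider the game \eqref{deg}, with all entries of $M_0^i$ equal. Choose nondecreasing sequences $\beta_n^i\ge2$ with increments at most $1/(n\ln n)$. Since $\sum1/(n\ln n)=\infty$, we can raise the two sequences in turn so as to obtain disjoint intervals $[\alpha_k,\omega_k]$ on which $\beta^1_n$ equals a constant $b_k$, with
\[
\exp(4\beta^2_{\alpha_k})\le b_k\le\beta^2_{\omega_k}.
\]
Then \eqref{H}, \eqref{A} and \eqref{R} hold, and each $\beta^i$ varies by $O(1)$ on $[\sqrt n,n^2]$.

Let $x_n=v_n^1(T)$, $z_n=\beta_n^1v_n^2(3)$ and $\sigma(z)=1/(1+e^{-z})$, so that $\ell_n^1(T)=\sigma(z_n)$. Against $x$, column 3 falls short of the best column by $D(x)=\max\{x,\frac34\}+2-2x$, a strictly decreasing function with values in $[1,3]$. Thus $\ell_n^2(3)$ lies between $\frac13e^{-\beta_n^2D(x_n)}$ and $e^{-\beta_n^2D(x_n)}$. By Theorem~\ref{general}(i), almost surely,
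\begin{equation}\label{xz}
x_n=\frac1n\sum_{m<n}\sigma(z_m)+o(1),\qquad
z_n=\frac{\beta_n^1}n\sum_{m<n}\ell_m^2(3)+o(1).
\end{equation}
In particular $\frac14\beta_n^1e^{-3\beta_n^2}-o(1)\le z_n\le O(\beta_n^1e^{-\beta_n^2})+o(1)$. So $z_n\to\infty$ uniformly on $[\sqrt{\alpha_k},\alpha_k^2]$ and $z_n\to0$ uniformly on $[\sqrt{\omega_k},\omega_k]$. It follows that $x_n\to1$ uniformly on $[\alpha_k,\alpha_k^2]$ and $x_n\to\frac12$ uniformly on $[\omega_k^{2/3},\omega_k]$. We show that the descent is too fast for player 2 to follow.

Let $N_k$ be the first time in $[\alpha_k,\omega_k]$ with $x_n\le0.9$, and $N_k'$ the last with $x_n\ge0.8$. For large $k$ we have $\alpha_k^2<N_k\le N_k'<\omega_k^{2/3}$. Put $\lambda_k=b_k\exp(-\beta^2_{N_k}D(0.9))$. By \eqref{xz}, $z_n\ge\lambda_k/6-o(1)$ on $[2\alpha_k,N_k]$. Hence $(\lambda_k)$ is bounded, since otherwise $x_{N_k}\to1$ along a subsequence.

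For $N_k'<m\le\omega_k$ we now have
\[
b_k\,\ell_m^2(3)\le\lambda_k\exp\big(-\beta_{N_k}^2(D(0.8)-D(0.9))\big)\longrightarrow0 .
\]
By \eqref{xz}, $z_n=z_{N_k'}N_k'/n+o(1)$ uniformly on $[N_k',\omega_k]$. So, for each fixed integer $C\ge2$,
\[
x_{CN_k'}=\frac1C\Big(0.8+\int_1^C\sigma(z_{N_k'}/t)\,dt\Big)+o(1).
\]
Since $x_{2N_k'}<0.8$, the sequence $(z_{N_k'})$ is bounded. Since $\sigma(0)=\frac12$, there is then a $C$ such that $x_{CN_k'}\le0.7$ for all large $k$.

Column 1 is the only best response when $x>\frac34$, and is not a best response when $x<\frac34$. So $\LL\subseteq\NE$ would force $v^2_{N_k'}(1)\to1$ and $v^2_{CN_k'}(1)\to0$. This contradicts the inequality $Cv^2_{Cn}(1)\ge v_n^2(1)$.

\end{document}
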